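\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vcc}{v^{\mathrm c}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Large speeds in mobile device-to-device networks:\\ general street systems and the critical tail of trips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the device-to-device network of Cali, Hinsen, Jahnel and Wary. Devices commute along shortest paths of a random street system and connect when they stay close to each other on one street for a prescribed time. Those authors showed that large speeds destroy percolation if the streets are of Poisson--Voronoi or Poisson--Delaunay type and trips have bounded range. We prove this for every stabilizing, asymptotically essentially connected street system. For a finite time horizon no condition on the trips is needed, and the critical speed grows at most logarithmically with the horizon. For an infinite horizon it suffices that trips of range larger than $t$ have probability $o(t^{-2})$. This cannot be relaxed to $O(t^{-2})$. On Poisson--Voronoi and Poisson--Delaunay streets, power-law trips of exponent below $2$ give percolation at every speed and every positive device intensity, and at exponent $2$ the answer depends on the intensity. We also show that the network can enter and leave the percolating phase arbitrarily often as the speed increases.
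\end{abstract}

\section{Introduction and Setting}
When phones or cars exchange data directly, without a base station, the reach of the network depends on how its users move. Motion helps, because it brings distant devices together. It also hurts, because a transmission takes time and fast devices may part before it is complete. Cali, Hinsen, Jahnel and Wary~\cite{CHJW} introduced a stochastic-geometry model of such a \emph{device-to-device (D2D)} network in a city which shows both effects. It adds mobility to the static networks on streets of~\cite{HJC,LBCE}, and it can pass \emph{in and out of percolation} as the speed grows.

The loss of percolation at large speeds, \cite[Theorem II.3]{CHJW}, was proved for two particular street systems and for trips of bounded range. We know of no later improvement. In this article we remove the first restriction and determine how far the second can be relaxed.

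We first recall the layers of the model: the streets in Section~\ref{sec_streets}, the devices and their motion in Section~\ref{sec_dev}, and the connection rule in Section~\ref{sec_con}. The results are in Section~\ref{sec_res} and the proofs in Section~\ref{sec_proofs}.

\subsection{Street systems via stabilizing segment processes}\label{sec_streets}
Let $B_t(x)$ be the closed disc of radius $t$ and $Q_n(x)$ the closed axis-parallel square of side $n$ centered at $x$. We omit $x$ when it is the origin $o$. The \emph{street system} $S\subset\R^2$ is a stationary, locally finite random planar graph whose edges are line segments. Its edges are called \emph{streets} and its vertices \emph{crossings}. The restriction $S\cap B$ also records the crossings in $B$. Its total length is $|S\cap B|$, and we normalize so that $\E|S\cap Q_1|=1$. The following notions are due to~\cite{HJC}.

\begin{definition}\label{def}
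The system $S$ is \emph{stabilizing} if there is an $S$-measurable field $(R_x)_{x\in\R^2}$, jointly stationary with $S$, for which the events $E_n(x)=\{\sup_{y\in Q_n(x)\cap\Q^2}R_y<n\}$ have two properties.
\begin{enumerate}
\item[(1)] $\eta(n):=1-\P(E_n(o))\to0$ as $n\to\infty$.
\item[(2)] For $n\ge1$, finitely many points $x$ at mutual distances larger than $3n$, and bounded measurable $f_x\ge0$, the variables $f_x(S\cap Q_n(x))\one_{E_n(x)}$ are independent.
\end{enumerate}
It is \emph{asymptotically essentially connected} if, in addition, for all large $n$ the inequality $\sup_{y\in Q_{2n}\cap\Q^2}R_y<n/2$ implies that $S\cap Q_n$ has positive length and lies in one component of $S\cap Q_{2n}$.
\end{definition}

In~\cite{HJC,CHJW}, property (2) is written with one common function $f$. This is equivalent, as one sees by taking $f$ injective with values in $[1,2]$. As in~\cite{CHJW}, we assume throughout that $S$ is stabilizing and asymptotically essentially connected. No rate is assumed for $\eta$. Examples are the edge sets of the \emph{Poisson--Voronoi tessellation} (PVT) and the \emph{Poisson--Delaunay tessellation} (PDT), see~\cite{HJC,CHJW}.

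\subsection{Devices and their mobility via waypoint kernels}\label{sec_dev}
Given $S$, the initial positions $X_i$ form a Poisson process on $S$ with intensity $\la>0$ per unit length. Independently for each device, a target $Y_i\in S$ is drawn from a translation-covariant probability kernel $\kappa^S(X_i,\mathrm dy)$. The \emph{route} of the device is the shortest path in $S$ from $X_i$ to $Y_i$. Ties are broken by a fixed translation-covariant rule that looks only at the tied paths. The device moves back and forth along its route at constant speed $V_i=vU_i$. Here $v>0$ is a parameter, and the $U_i$ are independent marks with a law $\mu$ whose support has minimum $1$ and maximum $b<\infty$.

A finite random variable $D\ge0$ \emph{dominates} $\kappa$ if, for almost all $S$,
\[
\kappa^S\big(x,\R^2\setminus B_t(x)\big)\le\P(D>t)\qquad\text{for all }x\in S,\ t\ge0.
\]
The kernels of bounded support in~\cite{CHJW} are those dominated by a constant. Our main example is the \emph{projection kernel} $\kappa_f$ of a probability density $f$ on $\R^2$. A device at $x$ draws $Z$ with density $f$ and takes as its target the point $q_S(x+Z)$ of $S$ nearest to $x+Z$. This kernel is dominated by $2|Z|$. For $f$ uniform on a disc it is the kernel $\kappa'$ of~\cite{CHJW}.

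\subsection{Connectivity via contact times}\label{sec_con}
Fix $r,\rho\in(0,\infty)$ and a horizon $T\in(0,\infty]$. Two devices \emph{form an edge on the street $s$} if, throughout some time interval of length $\rho$ before time $T$, both are on $s$ and their distance is less than $r$. The street is thus the same during the whole contact, which is how the rule is used in~\cite{CHJW}. We denote the resulting graph by $g_{T,v}$.

\section{Results}\label{sec_res}
The graph $g_{T,v}$ \emph{percolates} if it has an infinite component. We study the upper critical speed
\[
\vcc(T)=\sup\{v>0\colon\P(g_{T,v}\text{ percolates})>0\},\qquad\sup\emptyset=0,
\]
which is nondecreasing in $T$ and $\la$. By~\cite[Theorem II.3]{CHJW} it is finite, uniformly in $T$, if $S$ is a PVT or PDT and $\kappa$ has bounded support. The assumption $\rho>0$ is needed for any such statement. For $\rho=0$, raising the speed has the same effect as extending the horizon.

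\subsection{Regimes for absence of percolation}
For a finite horizon, both hypotheses of that theorem can be dropped.

\begin{theorem}\label{thm_finite}
There is $C_1<\infty$, depending only on the law of $S$, such that for every kernel $\kappa$, all $\la,r,\rho,\mu$ and all $T<\infty$,
\[
\vcc(T)\le\frac{C_1}{\rho}\log\Big(2+\frac{bT}{\rho}\Big).
\]
\end{theorem}

As observed in~\cite{CHJW}, fast devices need long streets to communicate. We show that stabilization alone forces street lengths to have an exponential tail, and then use a block argument. The proof is in Section~\ref{sec_finite}.

A bound that is uniform in the horizon needs a condition on the trips, but still no further condition on the streets.

\begin{theorem}\label{thm_light}
There is $c_*>0$, depending only on the law of $S$, with the following property. Let $D$ dominate $\kappa$ and put
\[
\theta_+=\limsup_{t\to\infty}t^2\,\P(D>t).
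\]
If $\la\theta_+<c_*$, then $\vcc(\infty)<\infty$ for all $r,\rho,\mu$. In particular, this holds for every $\la$ if $\P(D>t)=o(t^{-2})$.
\end{theorem}

Like~\cite{CHJW}, we use the multiscale inequality of Gou\'er\'e~\cite{G08}; see~\cite{JTC,JJL} for other extensions of that method. We confine the routes by short circuits of streets, whereas~\cite{CHJW} uses estimates specific to the two tessellations. The theorem allows $\E D^2=\infty$, in which case discs containing the routes may cover the plane. We therefore also have to show that long routes are thin. The proof is in Section~\ref{sec_light}.

\subsection{Regimes for percolation}
Our next result shows that the tail condition is sharp. Let $\nu$ be the largest $\mu$-mass of a connected component of the support of $\mu$. Thus $\nu>0$ whenever $\mu$ has an atom or its support contains an interval.

\begin{theorem}\label{thm_heavy}
Let $S$ be a PVT or PDT. There is $C_*<\infty$ with the following property. Let $\kappa=\kappa_f$ and put
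\[
\theta_-=\liminf_{|z|\to\infty}|z|^4f(z).
\]
Suppose that $\theta_-=\infty$ or that $\la\nu\theta_->C_*$. Then for all $r,\rho$ and every $v>0$ there is $T<\infty$ such that $g_{T,v}$ percolates almost surely. In particular, $\vcc(T)\to\infty$ as $T\to\infty$, and $\vcc(\infty)=\infty$.
\end{theorem}

Theorems~\ref{thm_light} and~\ref{thm_heavy}, with monotonicity in $\la$, cover all power laws.

\begin{corollary}
Let $S$ be a PVT or PDT and let $\kappa=\kappa_f$, where $f(z)\asymp|z|^{-2-\beta}$ as $|z|\to\infty$ for some $\beta>0$.
\begin{enumerate}
\item[(1)] If $\beta>2$, then $\vcc(\infty)<\infty$ for every $\la$.
\item[(2)] If $\beta<2$, then $\vcc(\infty)=\infty$ for every $\la>0$.
\item[(3)] If $\beta=2$ and $\nu>0$, there is $\la_*\in(0,\infty)$ such that $\vcc(\infty)$ is finite for $\la<\la_*$ and infinite for $\la>\la_*$.
\end{enumerate}
\end{corollary}

We do not determine $\la_*$ or the behavior at $\la_*$. The same critical exponent appears in the ellipses percolation of Teixeira and Ungaretti~\cite{TU}, and long routes do resemble sticks. The difficulty here is that two fast devices whose routes cross need not connect, since the routes need not share a long street. We first show that long shortest paths contain long streets. This uses the modification method of van den Berg and Kesten~\cite{BK}; see~\cite{J} for pattern theorems on lattices and~\cite{CH} for modifications of the PDT. It follows that short trips can relay between two crossing routes, with a probability that may be tiny when $v$ is large. An induction over scales raises this probability to nearly one. The proof is in Section~\ref{sec_heavy}.

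Finally, the simulations in~\cite{CHJW} show a single window of percolating speeds. In general there can be any number of them.

\begin{proposition}\label{prop_windows}
Fix $S,\kappa,r,\rho$ and $T<\infty$. Suppose that the network percolates with positive probability for some intensity $\la_0$ and some common speed of all devices. Then for every $N$ there are a law $\mu$ with $N$ atoms and speeds $v_1<v_1'<\dots<v_N<v_N'$ such that, at intensity $N\la_0$, the percolation probability of $g_{T,v}$ is positive at each $v_j$ and zero at each $v_j'$.
\end{proposition}

Sufficient conditions for the hypothesis are given in~\cite[Theorem II.7]{CHJW}. The proof is in Section~\ref{sec_finite}.

\section{Proofs}\label{sec_proofs}
Points of $\Z^2$ are called \emph{sites}, and two sites are adjacent if their sup-distance is $1$. A random division of the sites into good and bad ones is \emph{$k$-dependent} if the states of any family of sites at mutual distances larger than $k$ are independent. We use the following standard Peierls estimate several times.

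\begin{lemma}\label{lem_peierls}
For every $k\ge1$ there is $p(k)\in(0,1)$ with the following property. Suppose that the division is $k$-dependent and each site is bad with probability at most $p(k)$. Then, for all $j\ge1$, the probability that a given site belongs to a connected set of $j$ sites, at least half of them bad, is at most $e^{-j}$. Almost surely, the good sites percolate and the bad sites do not.
\end{lemma}
\begin{proof}
There are at most $C^j$ choices of the set together with a subset of at least $j/2$ sites. The subset contains at least $j/(2(2k+1)^2)$ sites at mutual distances larger than $k$. This gives the bound. It excludes infinite bad clusters, and by Borel--Cantelli only finitely many bad circuits surround $o$. Hence the good sites percolate.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm_finite} and Proposition~\ref{prop_windows}}\label{sec_finite}
In this section and the next, the constants $c,C$ depend only on the law of $S$. The first lemma is the observation from~\cite{CHJW} mentioned above.

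\begin{lemma}\label{lem_short}
Suppose that a device of speed at least $v$ forms an edge on a street $s$ with $|s|<\rho v/2$. Then its route lies in $s$, and almost surely it forms no edge on another street.
\end{lemma}
\begin{proof}
Since $s$ is straight, a shortest path meets it in a segment. If the route leaves $s$, this segment contains at most one end of the route, so each stay on $s$ lasts at most $2|s|/v<\rho$. For the second claim, distinct streets meet only at crossings, and almost surely no device starts at a crossing.
\end{proof}

\begin{lemma}\label{lem_long}
The probability that a street of length at least $a$ meets $Q_1$ is at most $Ce^{-ca}$.
\end{lemma}
\begin{proof}
Fix an integer $n$ with $\eta(n)\le p(3)$, and call $z$ good if $E_n(nz)$ occurs. For a fixed line $\ell$, stationarity gives $\E|S\cap\ell|=0$. If $|z-z'|>3$, then $S\cap Q_n(nz)$ and $S\cap Q_n(nz')$ are independent given that both sites are good. The first restriction lies on finitely many lines. Hence, almost surely, no street has positive length in the squares of two good sites at distance larger than $3$.

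Now take a street of length at least $a$ that meets $Q_1$. The sites whose squares contain a positive length of it form a connected set. This set has at least $a/(2n)$ sites, one of them in $B_2$, and at most $49$ of them are good. Lemma~\ref{lem_peierls} gives the claim.
\end{proof}

The next lemma also allows very slow devices. This is needed for Proposition~\ref{prop_windows}.

\begin{lemma}\label{lem_gap}
There is $C_1$, depending only on the law of $S$, with the following property. Let $T<\infty$, $b\ge1$, $v\ge C_1\rho^{-1}\log(2+bT/\rho)$ and $\la>0$. Then there is $u\in(0,v)$ such that, for every kernel, every $r$ and every law of the speeds $V_i$ on $(0,u]\cup[v,bv]$, almost surely there is no percolation.
\end{lemma}
\begin{proof}
Put $a=\rho v/2$ and $n=\lceil bvT+a\rceil$, and let $uT\le1$. Call $z$ good if
\begin{itemize}
\item[(a)] $E_{10n}(nz)$ occurs,
\item[(b)] all streets meeting $Q_{3n}(nz)$ are shorter than $a$, and
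\item[(c)] no device starts in $Q_{7n}(nz)$ within distance $uT$ of a crossing.
\end{itemize}
Condition (b), and the conditional probability of (c) given $S$, are functions of $S\cap Q_{10n}(nz)$. The division is therefore $30$-dependent. By Lemma~\ref{lem_long}, for $a\ge1$ the probability that (a) or (b) fails is at most
\[
\eta(10n)+Ca^2(2+bT/\rho)^2e^{-ca}.
\]
This is less than $p(30)/2$ if $C_1$ is large. By local finiteness, (c) fails with probability less than $p(30)/2$ if $u$ is small. So the bad sites do not percolate.

Suppose that there is an infinite component. Let $\Xi$ be the union of the trajectories of its devices up to time $T$ and of the streets on which its edges are formed. This set is connected and unbounded, so it meets $Q_n(nz)$ for some good $z$. Trajectories have length at most $n$. Hence some edge of the component is formed on a street $s$ that meets $Q_{3n}(nz)$. By (b), $|s|<a$ and $s\subset Q_{5n}(nz)$.

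Every device that forms an edge on $s$ starts on $s$ and forms edges only there. For fast devices this is Lemma~\ref{lem_short}, and for slow devices it follows from (c). The component thus consists of devices starting on $s$ and is finite, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_finite}]
Apply Lemma~\ref{lem_gap} with all speeds in $[v,bv]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_windows}]
Let $w$ be the common speed in the hypothesis. We take $\mu$ uniform on numbers $b_1>\dots>b_N$ and put $v_j=w/b_j$. At $v=v_j$, the devices with mark $b_j$ have speed $w$ and intensity $\la_0$, so they percolate with positive probability.

Start with $b_1=1$. Given $b_1,\dots,b_j$, choose $v_j'>v_j$ so large that Lemma~\ref{lem_gap} applies to the interval $[v_j'b_j,v_j'b_1]$ at intensity $N\la_0$. Let $u$ be the number it provides, and choose $b_{j+1}<\min(u,w)/v_j'$. Then $v_j'<v_{j+1}$, and there is no percolation at $v_j'$, whatever the later marks are. Finally, divide the marks by $b_N$ and multiply the $v_j,v_j'$ by $b_N$ to meet the normalization of $\mu$.
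\end{proof}

\subsection{Proof of Theorem~\ref{thm_light}}\label{sec_light}
A closed curve \emph{surrounds} a set if it avoids the set and has nonzero winding number about each of its points.

\begin{lemma}\label{lem_circuit}
There is $K\ge1$ such that, for large $t$, the following event $\cD_t$ has probability at least $1-e^{-c\sqrt t}$. Every segment or disc $\Gamma\subset B_{t^2}$ of diameter at most $2t$ is surrounded by a closed curve in $S$ that has length at most $Kt$ and stays within distance $K\sqrt t$ of $\Gamma$.
\end{lemma}
\begin{proof}
Call $z$ good if $E_{6n}(nz)$ occurs, $S$ meets $Q_n(nz)$, the set $S\cap Q_{3n}(nz)$ lies in one component of $S\cap Q_{6n}(nz)$, and $|S\cap Q_{6n}(nz)|\le m$. This division is $18$-dependent. By Definition~\ref{def}, we can fix integers $n$ and then $m$ such that Lemma~\ref{lem_peierls} applies. With probability at least $1-e^{-c\sqrt t}$, every connected set of at least $\sqrt t$ sites that meets $B_{2t^2}$ then has a majority of good sites. We work on this event.

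Let $A_0$ be the set of sites $z$ with $nz$ within distance $10n$ of $\partial\Gamma$. It is connected and has at most $Ct$ elements. Let $A$ be the union of $A_0$ and all bad clusters that meet it or are adjacent to it. Each of these clusters has fewer than $\sqrt t$ sites. All good sites of $A$ lie in $A_0$, so $A$ also has at most $Ct$ elements.

The outer boundary of $A$ consists of good sites and contains a circuit around $A$. For each site $z$ of the circuit, choose a point of $S\cap Q_n(nz)$ and join it to the next chosen point by a path of length at most $m$ in $S\cap Q_{6n}(nz)$. This path stays within distance $5n$ of $nz$. The resulting closed curve is therefore homotopic to the rescaled circuit in $\R^2\setminus\partial\Gamma$, and it has the required properties.
\end{proof}

Suppose that a closed curve $\xi\subset S$ surrounds $x,y\in S$. A shortest path from $x$ to $y$ stays in the convex hull of $\xi$ before its first and after its last visit to $\xi$. The part between these visits is no longer than $\xi$. Thus
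\begin{equation}\label{eq_confine}
\text{the path lies in the convex hull of $\xi$, apart from one subpath of length at most $|\xi|$.}
\end{equation}

By quantile coupling, we attach to the devices i.i.d.\ copies $D_i$ of $D$, independent of $S$ and the initial positions, such that $|Y_i-X_i|\le D_i$ and the marked system is stationary. Let $t_i$ be the smallest $t\in\{1,2,4,\dots\}$ such that $t\ge\max(D_i,r)$ and some closed curve in $S$ of length at most $Kt$ surrounds $B_t(X_i)$. It is finite by Lemma~\ref{lem_circuit}. Put $W_i=3Kt_i$. By~\eqref{eq_confine}, the disc $B_{W_i}(X_i)$ contains the $r$-neighborhood of the route.

Let $a=\lfloor\rho v/2\rfloor$. Call the disc \emph{active} if it meets a street of length at least $a$. By Lemma~\ref{lem_short}, an edge on a shorter street belongs to a finite component. Hence all devices in infinite components have active discs.

Let $G(x,\alpha)$ be the event that the union of the active discs of radius at most $\alpha$ contains a path from $B_\alpha(x)$ to $\partial B_{2\alpha}(x)$, and put $\psi(\alpha)=\P(G(o,\alpha))$. Below, $t_0$ is the largest power of $2$ not exceeding $\alpha/(3K)$, and $o(1)$ refers to $\alpha\to\infty$, uniformly in $v$.

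\begin{lemma}\label{lem_rec}
There is $C_2\ge1$, depending only on the law of $S$, such that for integers $\alpha\ge a$,
\[
\psi(100\alpha)\le C_2\psi(\alpha)^2+C_2\la\theta_++o(1).
\]
\end{lemma}
\begin{proof}
Only devices in $B_{300\alpha}$ matter for $G(o,100\alpha)$. For large $\alpha$, such a device has $W_i\le\alpha$ if $\cD_{t_0}$ occurs and $D_i\le t_0$. So the probability that one of them has $W_i>\alpha$ is at most
\[
\P(\cD_{t_0}^{\rm c})+\la\pi(300\alpha)^2\,\P(D>t_0)\le C\la\theta_++o(1).
\]
If none has, then $G(o,100\alpha)$ implies $G(x,\alpha)\cap G(y,\alpha)$ for some $x,y\in\alpha\Z^2$ within distance $\alpha$ of $\partial B_{100\alpha}$ and $\partial B_{200\alpha}$, respectively. There are boundedly many such pairs, and $|x-y|\ge98\alpha$.

Since $\alpha\ge a$, the event $G(x,\alpha)$ is determined by $S\cap Q_{12\alpha}(x)$ and the pairs $(X_i,D_i)$ with $X_i\in B_{3\alpha}(x)$. Conditioning on $S$ and using stabilization gives
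\[
\P\big(G(x,\alpha)\cap G(y,\alpha)\big)\le\psi(\alpha)^2+2\eta(12\alpha).\qedhere
\]
\end{proof}

For the devices with large discs we use the routes themselves.

\begin{lemma}\label{lem_far}
The probability that $B_{3\alpha}$ meets the route of a device with $W_i>\alpha$ is at most $C\la\theta_++o(1)$.
\end{lemma}
\begin{proof}
Here $t$ ranges over powers of $2$. At a cost of $o(1)$, assume that $\cD_t$ occurs for all $t\ge t_0$. Call a route \emph{$t$-thin} if, apart from one subpath of length at most $Kt$, it lies within distance $K\sqrt t$ of a segment of length at most $t$.

Take a device as in the statement, and let $t\ge t_0$ be minimal with $D_i\le t$ and $|X_i|\le t^2/2$. Applying $\cD_t$ to $B_t(X_i)$ gives $W_i\le3Kt$. Hence $t>t_0$, and $|X_i|\le3Kt+3\alpha\le t^2/8$ for large $\alpha$. Minimality now forces $D_i>t/2$. Applying $\cD_t$ to $[X_i,Y_i]$ and using~\eqref{eq_confine} shows that the route is $t$-thin.

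For $t>t_0$, the $3\alpha$-neighborhood of a $t$-thin route has area at most $Ct(\alpha+\sqrt t)$. Thinness is invariant under translations. By Campbell's formula, the expected number of devices with $D_i>t/2$ and a $t$-thin route meeting $B_{3\alpha}$, summed over $t>t_0$, is at most
\[
\sum_{t>t_0}C\la\,\P(D>t/2)\,t(\alpha+\sqrt t)\le C\la(\theta_++o(1))\sum_{t>t_0}\Big(\frac\alpha t+\frac1{\sqrt t}\Big)\le C\la\theta_++o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_light}]
Choose $c_*$ so small that, for large $\alpha$, the error terms in Lemma~\ref{lem_rec} sum to at most $1/(4C_2)$ and the bound in Lemma~\ref{lem_far} is at most $1/4$. The event $G(o,a)$ requires a street of length at least $a$ that meets $B_{4a}$. By Lemma~\ref{lem_long}, $\psi(a)\le Ca^2e^{-ca}\le1/(2C_2)$ for large $v$. By induction, for all large $v$,
\[
\psi(100^ka)\le1/(2C_2)\le1/2\qquad\text{for all }k\ge0.
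\]

Suppose that $B_\alpha$ meets the route of a device in an infinite component. The $r$-neighborhoods of the routes in this component contain a path from $B_\alpha$ to $\partial B_{2\alpha}$. For $\alpha\ge r$, it follows that $G(o,\alpha)$ or the event of Lemma~\ref{lem_far} occurs. Letting $\alpha=100^ka\to\infty$ gives $\P(g_{\infty,v}\text{ percolates})\le3/4$.

It remains to see that this probability is $0$ or $1$. Stabilization makes $S$ mixing under shifts by $\Z^2$. Let $F,F'$ be events that depend on $S$ and on the devices starting in a bounded set. For distant $z$, the events $F$ and $F'+z$ are conditionally independent given $S$, so $\P(F\cap(F'+z))\to\P(F)\P(F')$. Such events form a generating algebra. Hence the whole system is mixing, and the invariant event of percolation is trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_heavy}}\label{sec_heavy}
Let $\Phi$ be the Poisson process that generates $S$. A \emph{cell} is a Voronoi cell for the PVT and a Delaunay triangle for the PDT. Fix $v$, put $a=3\rho bv$, and call a street \emph{long} if it is longer than $a$. Constants may now depend on $a$ unless stated otherwise. Events indexed by $n$ are \emph{very likely} if, for some $c>0$ and all large $n$, they fail with probability at most $\exp(-n^c)$.

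\subsubsection{Geometry of shortest paths}
For $h\in\{0,1\}$, give a street $s$ the weight $|s|+h\one\{s\text{ is long}\}$. For $x,y\in\R^2$, let $d_h(x,y)$ be the least weight of a path between the crossing nearest to $x$ and the crossing nearest to $y$. This is a stationary and isotropic random pseudometric.

Divide the plane into grid squares of side $m\ge1$. A set is \emph{$m$-regular} if each square meeting it contains between $1$ and $m^3$ points of $\Phi$. A given square violates this with probability at most $Ce^{-cm^2}$. A disc is \emph{empty} if its interior contains no generating point. We use two elementary facts.
\begin{itemize}
\item[(F1)] If $B_{10m}(x)$ is $m$-regular, then every empty disc containing $x$ has radius at most $\sqrt2m$. The cells containing $x$ have diameter at most $3m$ and are determined by $\Phi\cap B_{10m}(x)$.
\item[(F2)] If the $20m$-neighborhood of $[x,y]$ is $m$-regular, then $d_h(x,y)\le Cm^3(m+|x-y|)$.
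\end{itemize}
For (F1), a larger disc would contain a grid square near $x$. Apply this to circumdiscs for the PDT, and to the empty discs through the nucleus for the PVT. For (F2), follow the boundaries of the cells that meet the segment between the two nearest crossings. Their sides correspond to Delaunay edges among at most $Cm^2(m+|x-y|)$ points, and by planarity there are at most three times as many edges as points.

The next lemma is a shape estimate of a familiar kind; see~\cite{HNS} for concentration results on such networks. We prove the version needed here, which includes the weights with $h=1$.

\begin{lemma}\label{lem_shape}
The limit $\tau_h=\lim_{|x|\to\infty}\E d_h(o,x)/|x|$ exists in $[1,\infty)$. For $\eps\in(0,1]$, let $\cE_h(n,\eps)$ be the event that $B_{(2\tau_h+5)n}$ is $n^{1/40}$-regular and
\[
\big|d_h(x,y)-\tau_h|x-y|\big|\le\eps n\qquad\text{for all }x,y\in B_n.
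\]
This event is very likely, and for large $n$ it is determined by $\Phi\cap B_{(2\tau_h+6)n}$.
\end{lemma}
\begin{proof}
Using (F2) for all $m$ gives $\E d_h(o,x)^2\le C(1+|x|)^3$. The limit then exists by subadditivity and isotropy. It is at least $1$, since weights dominate lengths. Locality follows from (F1), because only paths of weight at most $(2\tau_h+1)n$ need to be inspected.

For concentration we use the following consequence of Talagrand's convex distance inequality~\cite[Theorem 4.1.1]{Tal}. Let $A,A'$ be events in a finite product of probability spaces. Suppose that for each $\phi\in A$ there is a nonempty set $I$ of coordinates such that every $\phi'\in A'$ differs from $\phi$ in at least $t\sqrt{|I|}$ of them. Then $\P(A)\P(A')\le e^{-t^2/4}$.

Fix $x,y\in B_n$ and put $m=n^{1/40}$. The coordinates are the restrictions of $\Phi$ to the grid squares meeting $B_{n^2}$. Let $\Omega$ be the very likely event that $B_{n^2}$ is $m$-regular. For $\phi\in\Omega$, an optimal path for $d_h(x,y)$ has length at most $Cm^3n$. Let $I$ be the set of squares within distance $10m$ of it, so $|I|\le Cm^2n$. If $\phi'\in\Omega$ differs from $\phi$ in $k$ squares of $I$, then
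\begin{equation}\label{eq_repair}
d_h^{\phi'}(x,y)\le d_h^{\phi}(x,y)+C(k+1)m^4.
\end{equation}
Indeed, follow the optimal path for $\phi$. If no changed square is within distance $10m$ of the current crossing, the next street is also a street for $\phi'$, by (F1). Otherwise pick such a square, and jump to the crossing that follows the last one within distance $10m$ of it, or to the end of the path. Each changed square causes at most one jump. By (F2), each jump and each of the two endpoints costs at most $Cm^4$.

Take $A=\Omega\cap\{d_h(x,y)\le u\}$ and $A'=\Omega\cap\{d_h(x,y)\ge u+n^{3/4}\}$. By~\eqref{eq_repair}, for every $u$,
\[
\P(A)\P(A')\le\exp(-cn^{1/2}m^{-10})=\exp(-cn^{1/4}).
\]
So $d_h(x,y)$ is very likely within $n^{3/4}$ of its median, uniformly in $x,y$. By the second-moment bound, its mean is within $2n^{3/4}$ of the median. Take a union bound over sites $x,y\in B_n$, and use (F2) to pass to arbitrary points.
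\end{proof}

The main geometric step is that a penalty on long streets changes distances at leading order.

\begin{lemma}\label{lem_strict}
We have $\tau_0<\tau_1$.
\end{lemma}
\begin{proof}
Let $\gamma_n$ be an optimal path for $d_1(o,ne_1)$, where $e_1=(1,0)$. We use twice the following consequence of Lemma~\ref{lem_peierls}. For fixed $M$ and any division of the sites satisfying its hypotheses, with probability tending to one,
\begin{equation}\label{eq_many}
\gamma_n\text{ meets at least $cn$ squares $Q_M(Mz)$ with $z$ good.}
\end{equation}

\emph{Step 1: $\tau_1>1$.} For the PDT this is known, see~\cite{HNS,CD}. Call $z$ good if $B_{2M}(Mz)$ is $(M/100)$-regular and any two distinct streets $[x,y]$, $[y,x']$ with $y\in B_M(Mz)$ satisfy $|x-y|+|y-x'|\ge|x-x'|+\delta$. Almost surely no two adjacent streets are collinear. So Lemma~\ref{lem_peierls} applies if $M$ is large and then $\delta>0$ is small. By~\eqref{eq_many} and (F1), $\gamma_n$ has at least $c'n$ such corners $y$, and we can choose half of them pairwise nonconsecutive. Cutting these corners shortens the polygon by at least $c'\delta n/2$. Hence $\tau_1>1$.

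\emph{Step 2: a local modification.} Let $M$ be large, $m=(5M)^{1/40}$, $w\in\Z^2$ and $B^+=B_{M+10m}(w)$. Suppose that $B_{3M}(w)$ is $m$-regular for some translate of the grid. Place $\lceil2\pi M/m\rceil$ equally spaced \emph{rim points} on $\partial B_{M-m}(w)$, and for the PDT add the point $w$. A \emph{wheel} is any configuration obtained by moving each of these points by at most a sufficiently small $\delta(M)>0$. Let $\Phi^*$ arise from $\Phi$ by replacing $\Phi\cap B_M(w)$ by a wheel, and mark the corresponding objects with a star. We claim the following.
\begin{itemize}
\item[(W1)] The streets not contained in $B^+$ are the same in $S$ and $S^*$, and they avoid $B_{M+5m}(w)$.
\item[(W2)] A path in $S^*$ from outside $B^+$ to $B_{M/2}(w)$ uses a long street contained in $B^+$.
\item[(W3)] Any two crossings $x,y\in B^+\setminus B_{M+5m}(w)$ satisfy $d_1^*(x,y)\le2M+Cm^4$.
\end{itemize}
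By (F1), every $\Phi$-empty disc meeting $B_M(w)$ lies in $B_{M+3m}(w)$, so the two tessellations agree outside the latter disc. Streets of $S$ meeting $B^+$ have length at most $3m$. This gives (W1).

A point $y\in B_{M-m}(w)$ is within distance $M-m/2-|y-w|+\delta(M)$ of a rim point, and so it is closer to the wheel than to any other point of $\Phi^*$. Inside $B_{M-m}(w)$, the Voronoi diagram of $\Phi^*$ is therefore that of the wheel. For the PVT, it consists of a tree in $B_1(w)$ of total length less than $\min(1,a)$, and of one street from this tree to the outside of $B_{M-m}(w)$ for each pair of consecutive rim points. We call these streets \emph{spokes}, and the cells of the rim points \emph{wheel cells}. For the PDT, the triangles with circumcenter in $B_{M-m}(w)$ are those formed by the central point and two consecutive rim points. These are the wheel cells, and the spokes are their sides at the central point. In both cases the spokes are long for large $M$, and they lie in $B^+$ by (W1). This gives (W2).

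A $\Phi^*$-empty disc that meets $B_{2M}(w)$ and is centered outside $B_{M-m}(w)$ has radius at most $Cm$. Otherwise it would contain a grid square in $B_{3M}(w)\setminus B_M(w)$. So all cells meeting $B^+$, other than the wheel cells, have diameter at most $Cm$. For the PVT, the same holds for the part of a wheel cell outside $B_{M-m}(w)$. The segment from $x$ towards $w$ reaches a wheel cell within distance $12m$. Follow the boundaries of the cells met before that point, and then the boundary of the wheel cell to the outer end of a spoke. By the count used for (F2), this has weight at most $Cm^4$. Doing the same for $y$ and passing through the center gives (W3).

\emph{Step 3: optimal paths use the wheel.} Fix a small $\eps>0$, depending only on $\tau_1$, and then a large $M$. Call $z$ good if the translate of $\cE_1(5M,\eps/5)$ to $Mz$ occurs. The range of dependence does not grow with $M$, so Lemma~\ref{lem_peierls} applies. For $w\in\Z^2$ with $o,ne_1\notin B_{3M}(w)$, let $F_w$ be the event that $\gamma_n$ meets $B_1(w)$ and $|w-Mz|\le M$ for some good $z$. By~\eqref{eq_many}, for large $n$,
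\begin{equation}\label{eq_sumF}
\sum_w\P(F_w)\ge cn.
\end{equation}

Suppose that $F_w$ occurs, and insert a wheel at $w$. Both tessellations have crossings within distance $3m$ of every point of $\partial B_{2M}(w)$. So the crossings nearest to $o$ and $ne_1$ lie outside $B^+$ and do not change. Put $\Delta=d_1(o,ne_1)-d_1^*(o,ne_1)$.

Between its first and last crossing in $B^+$, the path $\gamma_n$ visits a crossing within distance $4m$ of $w$. By (W1) and the shape estimate, this part has weight at least $2\tau_1M-2\eps M$. Replacing it by the path from (W3) gives
\[
\Delta\ge2(\tau_1-1)M-3\eps M>0.
\]
Hence any optimal path $\gamma^*$ for $d_1^*(o,ne_1)$ has a crossing in $B^+$. Let $x,y$ be the first and last such crossings, and let $\ell$ be the length of $\gamma^*$ between them. The rest of $\gamma^*$ lies in $S$, so $\Delta\le\tau_1|x-y|+\eps M-\ell$. Together,
\[
(\tau_1-1)\big(2M-|x-y|\big)+\big(\ell-|x-y|\big)\le4\eps M.
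\]
Since $|x-y|\le\min(\ell,2M+20m)$, we get
\[
|x-y|\ge2M-\frac{4\eps M}{\tau_1-1}\qquad\text{and}\qquad\ell\le|x-y|+5\eps M.
\]
Thus the midpoint of $[x,y]$ is within distance $C\sqrt\eps M$ both of $w$ and of $\gamma^*$, where $C$ depends only on $\tau_1$. For small $\eps$, the path $\gamma^*$ meets $B_{M/2}(w)$. By (W2), it contains a long street in $B^+$.

\emph{Step 4: counting.} Resample $\Phi$ in $B_M(w)$. This preserves its law. Independently of the original configuration, it produces a wheel with a probability $q=q(M)>0$. By Step 3,
\[
\P\big(\gamma_n\text{ contains a long street lying in }B_{2M}(w)\big)\ge q\,\P(F_w).
\]
A street lies in at most $CM^2$ of these discs. By~\eqref{eq_sumF}, the expected number of long streets on $\gamma_n$ is at least $c'n$. This number is at most $d_1(o,ne_1)-d_0(o,ne_1)$, so $\tau_1-\tau_0\ge c'$.
\end{proof}

We collect what is needed about the streets in one local event.

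\begin{lemma}\label{lem_typical}
There are $c_0>0$ and $K'\ge1$, not depending on $a$, and very likely events $\cT_n$, determined by $\Phi\cap B_{K'n}$, on which the following hold.
\begin{itemize}
\item[(T1)] $|S\cap B_{n/1000}(x)|\ge c_0n^2$ for all $x\in B_n$.
\item[(T2)] Every shortest path between points $x,y\in S\cap B_n$ stays within distance $n/1000$ of $[x,y]$. These paths, and the streets meeting $B_{2n}$, are determined by $\Phi\cap B_{K'n}$.
\item[(T3)] Every such path with $|x-y|\ge n/10$ contains a long street.
\end{itemize}
\end{lemma}
\begin{proof}
Put $K'=2\tau_0+6$. On $\cE_0(n,1)$, shortest paths with endpoints in $B_n$ have length at most $(2\tau_0+2)n$, so by (F1) they are determined by $\Phi\cap B_{K'n}$. Let $\cT_n$ be the intersection of $\cE_0(n,1)$ with (T1)--(T3). It remains to show that each of these is very likely.

For (T1), fix $m$ such that $B_{10m}(x)$ is $m$-regular with probability at least $1/2$. On that event $S$ meets $B_{3m}(x)$, and $|S\cap B_{10m}(x)|\ge1$ because $S$ is connected and unbounded. These events are independent for $x\in30m\Z^2$. Apply a binomial tail bound to a bounded number of discs of radius $n/2000$, chosen so that every disc in (T1) contains one of them.

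For (T2), work on $\cE_0(n,1)\cap\cE_0(K'n,\eps)$. Distances along $S$ between points of the path differ from $d_0$ by $o(n)$, by (F1) and the argument for (F2). So every point $w$ of the path satisfies $|x-w|+|w-y|\le|x-y|+4K'\eps n$. This gives (T2) for small $\eps$.

For (T3), work on $\cE_0(2n,\eps)\cap\cE_1(2n,\eps)$. The first and last crossings $x',y'$ of the path satisfy $|x'-y'|\ge n/20$. If the path has no long street, then $d_0(x',y')=d_1(x',y')$, and so $(\tau_1-\tau_0)n/20\le4\eps n$. By Lemma~\ref{lem_strict}, this is false for small $\eps$.
\end{proof}

We write $\cT_n(z)$ for the translate of $\cT_n$ to $z$.

\subsubsection{Connecting devices whose routes cross}
Put $c_1=\pi c_0/(100\cdot7^4)$, and choose $C_*$ such that
\begin{equation}\label{eq_Cstar}
10\,e^{-c_1C_*}<p(20K').
\end{equation}
This choice depends only on the type of tessellation.

Next we choose a set $I$ of speeds. If $\theta_-=\infty$, let $I$ be an interval of length less than $r/\rho$ with $\P(V_i\in I)>0$. Otherwise let $I$ be a component of the support of the law of $V_i$ that has mass $\nu$. In both cases we can partition $I$ into intervals $I_1,\dots,I_N$ of positive mass such that speeds in the same or in consecutive intervals differ by less than $r/\rho$.

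Describe a device by its start $x$, its \emph{aim} $u=x+Z$ and its speed. By the hypothesis of the theorem and independent thinning, we may assume that, given $S$, the devices form a Poisson process with intensity
\begin{equation}\label{eq_int}
C_*\,|u-x|^{-4}\one\{|u-x|\ge z_0\}\,\mathrm dx\,\mathrm du\;\P(V_i\in\cdot\mid V_i\in I)
\end{equation}
for some $z_0\in(0,\infty)$. Here $\mathrm dx$ is length on $S$ and $\mathrm du$ is area. A device lies \emph{within} a set if its start and its aim do.

A \emph{bridge} from a path $\gamma$ to a path $\gamma'$ is a family of $N$ devices, with speeds in $I_1,\dots,I_N$ respectively, such that
\begin{itemize}
\item all their routes contain one and the same outer third of a long street of $\gamma$, and
\item each of their routes contains an outer third of a long street of $\gamma'$.
\end{itemize}
We say that $\gamma$ and $\gamma'$ are \emph{joined within} a set if there is a sequence of paths from $\gamma$ to $\gamma'$ in which the intermediate paths are routes of devices, consecutive paths have a bridge in one direction or the other, and all the intermediate and bridging devices lie within that set. Given $S$, this is an increasing event.

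\begin{lemma}\label{lem_meet}
Almost surely, any two devices whose routes are joined lie in the same component of $g_{\infty,v}$.
\end{lemma}
\begin{proof}
It suffices to show that two devices form an edge if their speeds differ by less than $r/\rho$ and their routes contain the same third of a long street. This segment is longer than $\rho bv$, and both devices traverse it in both directions. Suppose that both are at the same interior point near one end, heading towards the other end. They then remain on the segment, at distance less than $r$, for time $\rho$. The same holds for an open set of pairs of phases of the two periodic motions.

For a fixed target, the length of the route is a piecewise linear function of the start with slopes $\pm1$. So the period has no atoms under~\eqref{eq_int}, and almost surely no two periods have a rational ratio. By Kronecker's theorem, the pair of phases visits every open set.
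\end{proof}

We now define the scales of the induction. Let $J_0\ge80$ be a large multiple of $20$, and put
\[
J_{k+1}=J_k^2/20,\qquad L_k=100^{J_k}.
\]
Then $J_k=20(J_0/20)^{2^k}$ and $J_{k+1}\ge3J_k+1$. Let $\mathcal L_k=\{100^j\colon 2J_k<j\le3J_k\}$. This is a set of $J_k$ scales between $L_k^2$ and $L_k^3$. Write $A_L(z)=\{x\colon L/2\le|x-z|\le4L\}$.

For a long street $s$, let $\mathcal U_s$ be the set of points $u$ within distance $1$ of $s$ for which $q_S(u)$ lies in the middle third of $s$. It has positive area.
\begin{itemize}
\item A site $z$ is \emph{$0$-good} if $\cT_{L_0}(z)$ occurs and $\mathcal U_s$ has area at least $\delta$ for every long street $s\subset B_{L_0}(z)$.
\item A site $z$ is \emph{$(k+1)$-good} if $\cT_{10L}(z)$ occurs for all $L\in\mathcal L_k$ and, for at least half of these $L$, all sites in $A_L(z)$ are $k$-good.
\end{itemize}

\begin{lemma}\label{lem_good}
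If $J_0$ is large and then $\delta>0$ is small, the following holds for all $k$. The event that $z$ is $k$-good is determined by $\Phi\cap B_{K'L_k}(z)$ and fails with probability at most $L_k^{-8}$.
\end{lemma}
\begin{proof}
Locality follows by induction, since $10L\le L_{k+1}$ for $L\in\mathcal L_k$. For $k=0$, the bound follows from Lemma~\ref{lem_typical} and local finiteness.

Assume the bound for $k$. An annulus $A_L(z)$ with $L\in\mathcal L_k$ has at most $81L_k^6$ sites. It contains a site that is not $k$-good with probability at most $81L_k^{-2}\le1/(4L_k)$. The $K'L_k$-neighborhoods of the annuli are disjoint, so these events are independent. Hence $z$ fails to be $(k+1)$-good with probability at most
\[
J_k\exp(-L_k^{c})+2^{J_k}(4L_k)^{-J_k/2}=J_k\exp(-100^{cJ_k})+100^{-J_k^2/2}.
\]
For large $J_0$, this is at most $100^{-2J_k^2/5}=L_{k+1}^{-8}$.
\end{proof}

We fix such $J_0$ and $\delta$, with $L_0\ge5z_0$. A shortest path \emph{passes $z$ at level $k$} if it meets $B_1(z)$ and both its endpoints lie outside $B_{L_k}(z)$.

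\begin{lemma}\label{lem_boost}
There are deterministic numbers $p_k>0$ with $\limsup_k p_k=1$ and the following property. If $z$ is $k$-good and $\gamma,\gamma'$ are any two fixed shortest paths that pass $z$ at level $k$, then
\[
\P\big(\gamma\text{ and }\gamma'\text{ are joined within }B_{L_k}(z)\,\big|\,\Phi\big)\ge p_k.
\]
\end{lemma}
\begin{proof}
Take $z=o$ and condition on $\Phi$ throughout.

\emph{Level $0$.} Apply (T3) to subpaths. It shows that $\gamma$ contains a long street $s\subset B_{L_0/4}$, and that $\gamma'$ contains a long street $s'\subset\{L_0/2\le|x|\le3L_0/4\}$. Consider the devices that start in the middle third of $s$ and aim at $\mathcal U_{s'}$. They lie within $B_{L_0}$ and have total intensity at least $C_*(a/3)\delta(2L_0)^{-4}$. Each of their routes contains an outer third of $s$ and an outer third of $s'$. One of the two outer thirds of $s$ accounts for at least half of the intensity. Speeds are independent marks, so a bridge exists with probability at least some $p_0>0$ that does not depend on $\Phi,\gamma,\gamma'$.

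\emph{From level $k$ to level $k+1$.} Fix $L\in\mathcal L_k$ such that all sites in $A_L(o)$ are $k$-good. From a point of $\gamma$ in $B_1$, follow $\gamma$ in both directions until it hits $\partial B_{10L}$. By (T2), this subpath stays within distance $L/20$ of a diameter of $B_{10L}$ and runs from one end of it to the other, up to the same error. The same holds for $\gamma'$. Choose orthogonal coordinates in which both diameters make an angle of at most $\pi/4$ with the first axis. Then both paths cross the rectangle $[0.9L,1.1L]\times[-2L,2L]$ from left to right.

A \emph{connector} is a device that starts in $B_{L/100}((L,-3L))$ and aims at $B_{L/100}((L,3L))$. By (T1), the number of connectors is Poisson with mean at least
\begin{equation}\label{eq_mean}
C_*\,c_0(10L)^2\,\pi(L/100)^2\,(7L)^{-4}=c_1C_*.
\end{equation}
By~\eqref{eq_Cstar}, a connector exists with probability at least $1/2$. Condition on the connectors and, if there are any, pick one. By (T1) and (T2), its route $\xi$ stays within distance $3L/100$ of the segment from $(L,-3L)$ to $(L,3L)$. It crosses the rectangle from bottom to top, and so it meets both $\gamma$ and $\gamma'$ there.

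Choose sites $z_1,z_2$ within distance $1$ of these two intersection points. Both are $k$-good. The paths $\gamma,\xi$ pass $z_1$ at level $k$, and $\xi,\gamma'$ pass $z_2$ at level $k$. The discs $B_{L_k}(z_1)$ and $B_{L_k}(z_2)$ lie in $A_L(o)$ and avoid the starting disc of the connectors, so the devices within them are unaffected by the conditioning. Increasing events of a Poisson process are positively correlated~\cite[Theorem 20.4]{LP}. By the induction hypothesis, both pairs are joined with probability at least $p_k^2$.

Thus $\gamma$ and $\gamma'$ are joined within $A_L(o)$ with probability at least $p_k^2/2$. There are at least $J_k/2$ admissible annuli. They are disjoint, so the attempts are independent, and we may take
\begin{equation}\label{eq_p}
p_{k+1}=1-\exp(-J_kp_k^2/4).
\end{equation}

\emph{The recursion.} If $p_{k+1}\le1/2$, then $p_{k+1}\ge J_kp_k^2/8$, that is,
\[
2^{-k-1}\log p_{k+1}\ge2^{-k}\log p_k+2^{-k-1}\log(J_k/8).
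\]
The last term is at least $\frac12\log(J_0/20)>0$. Since $\log p_k\le0$, this inequality cannot hold for all large $k$, however small $p_0$ is. So $p_k>1/2$ infinitely often, and~\eqref{eq_p} gives $\limsup_k p_k=1$.
\end{proof}

It remains to build an infinite grid of crossing routes at one large scale.

\begin{proof}[Proof of Theorem~\ref{thm_heavy}]
Let $L=L_k^2$. For $i\in\Z^2$, consider the devices that start in $B_{L/100}(Li-\frac52Le_1)$ and aim at $B_{L/100}(Li+\frac52Le_1)$. If there are any, let $H_i$ be the one with the lexicographically first start. Define $H_i'$ in the same way with $e_2=(0,1)$ in place of $e_1$. Call $i$ \emph{$T$-open} if
\begin{itemize}
\item[(a)] $\cT_{10L}(Li)$ occurs and all sites in $B_{4L}(Li)$ are $k$-good,
\item[(b)] $H_i$ exists, and so do the nine devices $H_j'$ with $|j-i|_\infty\le1$, and
\item[(c)] these ten devices are connected in the subgraph of $g_{T,v}$ spanned by the devices within $B_{4L}(Li)$.
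\end{itemize}
By (T2) and Lemma~\ref{lem_good}, this event is determined by $\Phi\cap B_{10K'L}(Li)$ and the devices within $B_{4L}(Li)$. The resulting division of the sites is stationary and $20K'$-dependent. If $i$ and $j$ are adjacent and $T$-open, then $H_i$ and $H_j$ are both connected to $H_j'$. So $g_{T,v}$ percolates if the $T$-open sites do.

First let $T=\infty$. Condition (a) fails with probability at most $\P(\cT_{10L}^{\rm c})+81L_k^{-4}$. Given (a), each of the ten devices is missing with probability at most $e^{-c_1C_*}$, as in~\eqref{eq_mean}. Under (a) and (b), properties (T1) and (T2) show that the routes of $H_i$ and $H_j'$ cross within distance $L/10$ of the point $L(j_1,i_2)$. Both routes therefore pass a $k$-good site near this point at level $k$. The disc of radius $L_k$ around that site avoids the ten starting discs, whose centers are at distance $L/2$ from $L\Z^2$. We may thus condition on the devices starting in those ten discs and apply Lemmas~\ref{lem_boost} and~\ref{lem_meet}. This gives
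\[
\P(i\text{ is not $\infty$-open})\le\P(\cT_{10L}^{\rm c})+81L_k^{-4}+10e^{-c_1C_*}+9(1-p_k).
\]
By~\eqref{eq_Cstar} and Lemma~\ref{lem_boost}, the right-hand side is less than $p(20K')$ for some $k$. Fix this $k$. Condition (c) uses finitely many edges, so the events that $i$ is $T$-open increase to the event that $i$ is $\infty$-open. Hence $\P(i\text{ is not $T$-open})\le p(20K')$ for some finite $T$. By Lemma~\ref{lem_peierls}, the graph $g_{T,v}$ percolates almost surely.
\end{proof}

\end{document}
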